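\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\invlap}{\tilde\Delta}
\newcommand{\term}{\emph}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Capa}{\operatorname{Cap}}
\let\eps\epsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{\Alph{Athm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Interpolation and $\bar\partial$ with an Arbitrary Weight]
      {Interpolating Sequences and the $\bar\partial$-equation\\
       in $L^p$ with an Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H20; Secondary 30E05, 32W05}
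\keywords{Bergman space, interpolating sequence, d-bar equation}

\begin{abstract}
Luecking showed that a separated sequence $\Z$ in the unit disk is
interpolating for $A^p$ exactly when the equation $(1-|z|^2)\dbar u=f$ can
be solved with bounds in $L^p(e^{pk_\Z}\,dA)$, for a certain subharmonic
function $k_\Z$. We characterize all weights $e^{p\phi}$ for which this
equation can be solved with bounds, $1\le p<\infty$. The conditions are
uniform local solvability and the comparability of a local and a global
extremal problem. A form of the interpolation theorem follows for every
weight. If the invariant Laplacian of $\phi$ is bounded below, the
criterion reduces to two explicit densities, and for $\phi=k_\Z$ no
separation or density hypothesis on $\Z$ is needed.

We also remove the doubling hypothesis from Ortega-Cerd\`a's $\dbar$
estimate for $1\le p<2$. This range is sharp, and at $p=2$ we give a
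necessary and sufficient condition in terms of capacity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\ID$ for the unit disk and $dA$ for area measure. Let
$M_a(z)=(a-z)/(1-\bar az)$ and $D(a,r)=\{z\in\ID:|M_a(z)|<r\}$, so that
$D(a,1)=\ID$. Distances are pseudo-hyperbolic. We abbreviate
\[
  t(z)=\log\frac1{1-|z|^2},\qquad \Lambda=(1-|z|^2)\dbar,\qquad
  \invlap=(1-|z|^2)^2\partial\dbar,
\]
and $d\lambda=(1-|z|^2)^{-2}dA$. The Riesz measure of $\phi$ is
$\mu_\phi=(2/\pi)\partial\dbar\phi$. Thus $\mu_{\log|z|}=\delta_0$,
$\invlap t=1$ and $\mu_t=(2/\pi)\lambda$.

Except where stated otherwise, $1\le p<\infty$, and $p'$ is the conjugate
exponent. A \term{weight} is a Borel function $\phi$ on $\ID$, finite
almost everywhere, such that $e^{-\phi}$ is locally in $L^{p'}$. The space
$L^p_\phi$ has the norm $\|f\|_\phi=\|fe^\phi\|_{L^p(dA)}$, and
$\|f\|_{\phi,E}$ is the same norm taken over a set $E$. The requirement on
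$e^{-\phi}$ only makes the members of $L^p_\phi$ locally integrable, so
that the equation
\begin{equation}\label{eq:dbar}
  \Lambda u=(1-|z|^2)\dbar u=f
\end{equation}
can be read in the sense of distributions. We call $\phi$ \term{solvable}
if there is a constant $C$ such that, for every $f\in L^p_\phi$, equation
\eqref{eq:dbar} has a solution with $\|u\|_\phi\le C\|f\|_\phi$.

To a sequence $\Z$ with $\sum_{a\in\Z}(1-|a|^2)^2<\infty$, Luecking
\cite{Lue96} attached the function
\[
  k_\Z(z)=\frac{|z|^2}2\sum_{a\in\Z}\frac{(1-|a|^2)^2}{|1-\bar az|^2}.
\]
The main theorem of \cite{Lue03} says that $\Z$ is interpolating for the
Bergman space $A^p$ if and only if $\Z$ is separated and $k_\Z$ is
solvable. Say that a sequence, or a positive measure, has \term{bounded
density} if its mass in $D(a,1/2)$ is bounded independently of $a$. In
\cite{Lue04} separation was relaxed to bounded density, by interpolating
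on clusters of points. In \cite{Lue14} that result was extended to the
weights $t/p-\psi$, where $\psi\in C^2$ and $0<m\le\invlap\psi\le M$. In
another direction, Ortega-Cerd\`a \cite{Ort02} proved that $t/p-\psi$ is
solvable if $\psi$ is subharmonic, $\mu_\psi$ is locally doubling, and
$\inf_a\mu_\psi(D(a,R))>0$ for some $R<1$.

Each of these results assumes some regularity of the weight. Our main
result assumes none. For $0<r\le1$ and $a\in\ID$ let
\[
  \kappa_r(a)=\inf\left\{\int_{D(a,r)}|ge^\phi|^p\,\frac{dA}{|M_a|}:
  g\text{ analytic in }D(a,r),\ g(a)=1\right\},
\]
which may be infinite. For $0<r<1$ consider two conditions, in which $C$
may depend on $r$ but not on $a$ or $f$.
\begin{itemize}
\item[(L)] For all $a\in\ID$ and $f\in L^p_\phi$, equation \eqref{eq:dbar}
  has a solution in $D(a,r)$ with
  $\|u\|_{\phi,D(a,r)}\le C\|f\|_{\phi,D(a,r)}$.
\item[(K)] $\kappa_1(a)\le C\kappa_r(a)$ for all $a\in\ID$.
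\end{itemize}

\begin{Athm}\label{thm:A}
For any weight $\phi$ the following are equivalent.
\begin{itemize}
\item[(a)] $\phi$ is solvable.
\item[(b)] There are $r\in(0,1)$ and $C$ such that \eqref{eq:dbar} has a
  solution in $\ID$ with $\|u\|_\phi\le C\|f\|_\phi$ whenever $f$ vanishes
  outside some disk $D(a,r)$.
\item[(c)] \textup{(L)} holds for some $r$ and \textup{(K)} holds for
  every $r$.
\end{itemize}
\end{Athm}

This leads to an interpolation theorem for all weights. Interpolation is
defined in section~\ref{sec:interp}. For $\phi=0$ and for the weights of
\cite{Lue14} the definition is the one used in \cite{Lue04,Lue14}, which is
the classical one when $\Z$ is separated. For very irregular weights it is
stronger, and it has to be (Remark~\ref{rem:usual}).

\begin{Athm}\label{thm:B}
Let $\phi$ be any weight and let $\Z$ have bounded density. Then
$\phi+k_\Z$ is solvable if and only if $\phi$ is solvable and $\Z$ is
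interpolating for $\phi$.
\end{Athm}

A one-sided bound on the Laplacian makes the criterion explicit. Let
$T_\rho\phi(a)$ be the mean of $\phi\circ M_a$ over the circle $|z|=\rho$,
and define a large-scale and a small-scale density by
\begin{gather*}
  D^+(\phi)=\limsup_{\rho\to1}\,\sup_{a\in\ID}
    \frac{T_\rho\phi(a)-T_{1/2}\phi(a)}{t(\rho)},\\
  d(\phi)=\lim_{r\to0}\,\sup_{a\in\ID}\mu_\phi(D(a,r)).
\end{gather*}

\begin{Athm}\label{thm:C}
Let $\phi$ be a weight such that $\phi+\alpha t$ is subharmonic for some
$\alpha\ge0$. If $p>1$, then $\phi$ is solvable if and only if
\[
  D^+(\phi)<1/p\qquad\text{and}\qquad d(\phi)<2/p'.
\]
If $p=1$ the same holds with the second condition replaced by
$\sup(T_{1/2}\phi-\phi)<\infty$.
\end{Athm}

For a separated sequence, $D^+(k_\Z)$ is the upper uniform density of Seip
\cite{Sei93}; see \cite[\S6]{Lue03}. We shall see that $k_\Z$ is solvable
if and only if $D^+(k_\Z)<1/p$, for every sequence $\Z$. In particular the
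bounded density which accompanies the $\dbar$ condition in
\cite{Lue04,Lue14} is a consequence of it.

The last theorem concerns Ortega-Cerd\`a's weights. Here $\Capa E$ is the
infimum of $\|\gamma\|^2_{W^{1,2}(\IC)}$ over all $\gamma$ with
$\gamma\ge1$ near $E$.

\begin{Athm}\label{thm:D}
Let $\psi\not\equiv-\infty$ be any subharmonic function in $\ID$, and let
$\phi=t/p-\psi$.
\begin{itemize}
\item[(a)] If $1\le p<2$, then $\phi$ is solvable if and only if
  $\inf_a\mu_\psi(D(a,R))>0$ for some $R<1$.
\item[(b)] If $p\ge2$, that condition is necessary but not sufficient.
\item[(c)] If $p=2$, then $\phi$ is solvable if and only if there are
  $R<1$ and $\delta>0$ such that
  \[
    \Capa\bigl\{z\in D(0,R):\bigl|\psi(M_a(z))-\log|h(z)|\bigr|>1\bigr\}
    \ge\delta
  \]
  for every $a\in\ID$ and every rational function $h\not\equiv0$.
\end{itemize}
\end{Athm}

We do not have a geometric form of (L) for general weights, and
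Remark~\ref{rem:twoweight} indicates why one would be hard to find. Nor do
we have a geometric criterion in Theorem~\ref{thm:D} when $p>2$. In that
range even local estimates can fail \cite{FS91}.

Section~\ref{sec:background} collects the preliminaries.
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in
sections~\ref{sec:solution}, \ref{sec:interp} and~\ref{sec:density}.
Section~\ref{sec:plt1} removes the separation hypothesis when $p<1$, and
section~\ref{sec:ortega} contains the proof of Theorem~\ref{thm:D}.

Several ideas are borrowed. Solution kernels are built from peak functions
in both \cite{Lue03} and \cite{Ort02}. Smoothing by invariant convolution
is used in \cite{Lue03}, where it is credited to Ortega-Cerd\`a. That
uniform bounds on peak functions can improve themselves was found, for
interpolating sequences, by Schuster and Seip \cite{SS98}. The $L^2$ method
of section~\ref{sec:ortega} is that of \cite{Ber96,BO95}, and the device of
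splitting off a small part of the Riesz measure appears in \cite{RS}.
Theorem~\ref{thm:D}(c) is in the spirit of the capacity criteria of
\cite{KMS09} for magnetic Schr\"odinger operators and of \cite{GLR} for the
unweighted $\dbar$ operator on plane domains.

\section{Background and auxiliary results}\label{sec:background}

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $p$, on the
weight and on fixed radii, but not on the base point $a$ or the functions
being estimated. If $h$ is harmonic, $H$ denotes an analytic function with
$\re H=h$.

Two kinds of invariance will be used constantly. First, multiplication by
$e^H$ commutes with $\Lambda$, so we are free to add a harmonic function to
$\phi$. Second, put $\phi_a=\phi\circ M_a+(2/p)\log|M_a'|$. Then
$f\mapsto f\circ M_a$ is an isometry of $L^p_\phi$ onto $L^p_{\phi_a}$, and
$\Lambda(u\circ M_a)$ is a unimodular multiple of $(\Lambda u)\circ M_a$.
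The functions $\kappa_r$ for $\phi_a$ are those for $\phi$ composed with
$M_a$. Also $\log|M_a'|$ and $t\circ M_a-t$ are harmonic. The phrase ``take
$a=0$'' means that $\phi$ is replaced by $\phi_a$.

Equation \eqref{eq:dbar} says that $\int fve^t\,dA=-\int u\,\dbar v\,dA$
for test functions $v$. So if $\phi$ is solvable with constant $C$, then
\begin{equation}\label{eq:dual}
  \|ve^{t-\phi}\|_{p'}\le C\|e^{-\phi}\dbar v\|_{p'},\qquad
  v\in C_c^\infty(\ID).
\end{equation}
For $p=2$ the converse follows from the Riesz representation theorem.

Fix a smooth $\theta\colon\mathbb R\to[0,1]$, supported in $(-2,2)$, with
$\theta=1$ on $[0,1]$ and $|\theta'|\le2$. Since $|\Lambda t|\le1$,
\begin{equation}\label{eq:theta}
  \bigl|\Lambda\,\theta\bigl((t-n)/N\bigr)\bigr|\le2/N.
\end{equation}
If $\phi=t/p$ and $v=\theta(t/N)$, the two norms in \eqref{eq:dual} have
the orders $N^{1/p'}$ and $N^{1/p'-1}$. Hence
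\begin{equation}\label{eq:critical}
  \text{inequality \eqref{eq:dual} fails for }\phi=t/p.
\end{equation}

We need a version for measures of the factorization in \cite{Lue96}. Let
$\nu\ge0$ be a measure with $B=\sup_a\nu(D(a,1/2))<\infty$, and put
\begin{gather*}
  S_\nu(z)=\int\Bigl(\log|M_\zeta(z)|+\frac{1-|M_\zeta(z)|^2}2\Bigr)\,
    d\nu(\zeta),\\
  k_\nu(z)=\frac{|z|^2}2\int\frac{(1-|\zeta|^2)^2}{|1-\bar\zeta z|^2}\,
    d\nu(\zeta).
\end{gather*}

\begin{lemma}\label{lem:potential}
\textup{(a)} The function $S_\nu+k_\nu$ is subharmonic with Riesz measure
$\nu$. We have $k_\nu\ge0$, $k_\nu\le C_RB$ on $D(0,R)$, and
\begin{equation}\label{eq:lapk}
  \invlap k_\nu(z)=\frac12\int(1-|M_z|^2)^2\,d\nu\le CB.
\end{equation}
\textup{(b)} $S_\nu\le0$, and
$S_\nu(z)=\int_{D(z,r)}\log|M_z|\,d\nu+O_r(B)$ for $0<r<1$.

\noindent\textup{(c)} $T_\rho S_\nu\ge-CB(1+\log(1/\rho))$ for $0<\rho<1$.
\end{lemma}

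\begin{proof}
Covering $\ID$ by disks gives $\int(1-|M_z|^2)^2d\nu\le CB$. The function
$\log x+(1-x^2)/2$ is negative on $(0,1)$ and is $O((1-x^2)^2)$ as
$x\to1$. This gives (b) and the convergence of both integrals. The
functions $|M_\zeta(z)|^2$ and $|z|^2(1-|\zeta|^2)^2/|1-\bar\zeta z|^2$
both have $\partial\dbar$ equal to $|M_\zeta'(z)|^2$, and (a) follows.

The definition of $S_\nu$ is M\"obius invariant, so it is enough to prove
(c) at the origin. Use (b) with $r=1/2$. The mean of $\log|M_\zeta|$ over
$|z|=\rho$ is at least $\log\rho$. Only points $\zeta$ within distance
$1/2$ of this circle contribute, and they have mass at most $CB/(1-\rho)$.
Finally $\log(1/\rho)\le(1-\rho)(1+\log(1/\rho))$.
\end{proof}

If $\nu$ is the counting measure of $\Z$, then $k_\nu=k_\Z$ and
$S_\nu+k_\nu=\log|\Psi_\Z|$, where $\Psi_\Z$ is analytic with zero sequence
$\Z$. The identity in \eqref{eq:lapk} holds for $k_\Z$ even without bounded
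density. It shows that $k_\Z-k_{M_a(\Z)}\circ M_a$ is harmonic. So if $\Z$
has bounded density, there are harmonic functions $h_a$ with
\begin{equation}\label{eq:ha}
  k_\Z-h_a\ge0\ \text{ in }\ID,\qquad k_\Z-h_a\le C_R\ \text{ in }D(a,R).
\end{equation}

\section{A solution operator for an arbitrary weight}\label{sec:solution}

We first show that $\kappa_1$ always controls compactly supported data.
The factor $1/|M_a|$ in its definition is there to absorb the singularity
of the Cauchy kernel. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem:kernel}
If $F$ vanishes outside $D(0,1/2)$ and $\int|F|^p\kappa_1\,dA<\infty$, then
$\dbar U=F$ has a solution with
$\|U\|_\phi^p\le C_p\int|F|^p\kappa_1\,dA$.
\end{lemma}

\begin{proof}
As $L^p_\phi$ embeds in $L^1_{\rm loc}$, we have
$\sup_E|g|\le C_E\|g\|_\phi$ for $g$ analytic and $E$ compact. By Fatou's
lemma, $\int|ge^\phi|^p|M_b|^{-1}dA$ is a lower semicontinuous function of
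$(b,g)$, when $g$ is given the topology of locally uniform convergence. By
normal families, $\kappa_1$ is lower semicontinuous and the infimum is
attained wherever it is finite. The extremal pairs $(b,g)$ therefore form a
Borel set. The Jankov--von Neumann theorem \cite[18.1]{Kec95} provides a
Lebesgue measurable choice $b\mapsto g_b$ of extremal functions on
$\{\kappa_1<\infty\}$. Put
\[
  U(z)=\frac1\pi\int\frac{g_b(z)}{z-b}\,F(b)\,dA(b).
\]
The function $|F(b)|\sup_E|g_b|\le C_E|F(b)|\kappa_1(b)^{1/p}$ is
integrable, and $g_b(b)=1$. So Fubini's theorem gives $\dbar U=F$. For
$|b|<1/2$ we have $|z-b|\ge|M_b(z)|/2$. H\"older's inequality for the finite
measure $dA(b)/|z-b|$ now gives
\[
  |U(z)|^p\le C_p\int\frac{|g_b(z)|^p}{|M_b(z)|}\,|F(b)|^p\,dA(b).
\]
Multiply by $e^{p\phi(z)}$ and integrate in $z$.
\end{proof}

Solutions for single disks cannot simply be added, since nothing is known
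about their decay. We add them first along an annulus, and then cut off the
results very slowly in the radial direction.

\begin{proposition}\label{prop:testing}
In Theorem~\ref{thm:A}, \textup{(b)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
Let $f\in L^p_\phi$. For $n\ge0$ let $A_n=\{n\le t<n+1\}$ and
$f_n=f1_{A_n}$. Fix $n$, choose a maximal $r$-separated set $\{a_j\}$ in
$A_n$, and partition $A_n$ into sets $Q_j\subset D(a_j,r)$. Put
\[
  w_j(z)=\left(\frac{1-|a_j|^2}{1-\bar a_jz}\right)^2
        =(1-\bar a_jM_{a_j}(z))^2.
\]
Then $|w_j|\ge(1-r)^2$ on $Q_j$. An arc of length $e^{-n}$ contains the
arguments of a bounded number of the $a_j$, and
$|1-\bar a_jz|\gtrsim e^{-n}+|\arg(\bar a_jz)|$. Hence
$\sum_j|w_j|\lesssim1$ in $\ID$, uniformly in $n$. Use (b) to solve
$\Lambda u_j=f1_{Q_j}/w_j$, and put $U_n=\sum_jw_ju_j$. Then
$\Lambda U_n=f_n$, and $|U_n|^p\lesssim\sum_j|u_j|^p$ by H\"older's
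inequality. Thus $\|U_n\|_\phi\le C_1\|f_n\|_\phi$, with $C_1$ independent
of $n$.

Let $N$ be a positive integer, let $\chi_n=\theta((t-n)/N)$, and put
$V=\sum_n\chi_nU_n$. As $\chi_n=1$ on $A_n$,
\[
  \Lambda V=f+E,\qquad E=\sum_nU_n\Lambda\chi_n.
\]
At each point at most $4N$ terms of either sum are nonzero. With
\eqref{eq:theta} this gives $\|V\|_\phi\le4NC_1\|f\|_\phi$ and
\[
  \|E\|_\phi^p\le(4N)^{p-1}\Bigl(\frac2N\Bigr)^p\sum_n\|U_n\|_\phi^p
  \le\frac{(8C_1)^p}N\,\|f\|_\phi^p.
\]
Choose $N\ge(16C_1)^p$, so that $\|E\|_\phi\le\|f\|_\phi/2$. Repeat the
construction with $-E$ in place of $f$, and so on. The resulting series
converges in $L^p_\phi$ to a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (a). Condition (L) follows on extending $f$ by zero outside
$D(a,r)$. For (K), take $a=0$ and let $g$ compete for $\kappa_r(0)$, with a
finite integral. Let $\chi\in C_c^\infty(D(0,r))$ equal $1$ near $0$. Solve
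$\Lambda s=g\Lambda\chi/z$ with $\|s\|_\phi\lesssim\|g\|_{\phi,D(0,r)}$,
and put
\begin{equation}\label{eq:extend}
  G=\chi g-zs.
\end{equation}
Then $G$ is analytic in $\ID$. As $s$ is analytic near $0$, we have
$G(0)=1$. Since $|z|^{p-1}\le1$,
\[
  \int_\ID|Ge^\phi|^p\frac{dA}{|z|}\lesssim
  \int|\chi ge^\phi|^p\frac{dA}{|z|}+\|s\|_\phi^p\lesssim
  \int_{D(0,r)}|ge^\phi|^p\frac{dA}{|z|}.
\]
This proves (c).

Assume (c). Condition (L) passes to smaller radii, so let it hold with
$r\le1/2$. We verify (b) for the radius $r/4$, taking $a=0$. Let $f$ vanish
outside $D(0,r/4)$, and let $u$ be the solution in $D(0,r)$ given by (L).
Choose a smooth $\chi$, equal to $1$ for $|z|\le r/2$ and to $0$ for
$|z|\ge3r/4$, and put $F=u\,\dbar\chi$. If $F(b)\ne0$, then $D(b,r/8)$ lies
in the annulus $r/4<|z|<r$, where $u$ is analytic. So (K) gives
\[
  |u(b)|^p\kappa_1(b)\lesssim|u(b)|^p\kappa_{r/8}(b)
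  \le\int_{D(0,r)}|u(z)e^{\phi(z)}|^p\frac{dA(z)}{|M_b(z)|}.
\]
Integrating in $b$, we get $\int|F|^p\kappa_1\,dA\lesssim\|f\|_\phi^p$. If
$U$ is given by Lemma~\ref{lem:kernel}, then $\chi u-U$ solves
\eqref{eq:dbar} in $\ID$ with the required bound. This proves (b), and
Proposition~\ref{prop:testing} gives (a).
\end{proof}

The proof used (K) for one radius only. It produces a linear solution
operator whenever the local solutions depend linearly on $f$.
Lemma~\ref{lem:kernel} and Proposition~\ref{prop:testing} also give the
following, in which (L) is not assumed.

\begin{corollary}\label{cor:P}
A weight $\phi$ is solvable if
\begin{equation}\label{eq:P}
  \kappa_1(a)\le C(1-|a|^2)^2e^{p\phi(a)}\quad\text{for almost every }a.
\end{equation}
\end{corollary}

\begin{proof}
Condition \eqref{eq:P} is inherited by every $\phi_a$, with the same
constant. Lemma~\ref{lem:kernel}, with $F=fe^t$, therefore gives (b) for
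$r=1/2$.
\end{proof}

\begin{remark}\label{rem:twoweight}
Theorem~\ref{thm:A} is false for $p=\infty$. With $\phi=0$ the Cauchy
transform gives (b), while the test functions leading to
\eqref{eq:critical} rule out (a).

To see what (L) involves, suppose that $\phi=0$ outside $D(0,1/4)$ and that
$e^{p\phi}$ is integrable. For $f$ supported in $D(0,1/2)$, a solution of
\eqref{eq:dbar} differs from the Cauchy transform of $fe^t$ by an analytic
function, which is controlled by its size near $|z|=3/4$. Solvability thus
amounts to the boundedness of the Cauchy transform on $L^p_\phi(D(0,1/2))$.
Making $\phi$ very large on one set and very negative on another leads to
two-weight inequalities for the planar Cauchy transform. The
characterizations of these known to us require one of the measures to lie
on a curve; see \cite{LSSW}.
\end{remark}

\section{Interpolating on clusters}\label{sec:interp}

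Let $\Z$ have bounded density. By \cite[\S4]{Lue04} it can be divided into
clusters $\Z_k$ which have bounded cardinality, diameters bounded away from
$1$, and mutual distances at least some $\delta\in(0,1)$. For a separated
sequence the clusters can be single points. Fix $0<\eta<\delta/4$. Let
$G_k'\subset G_k\subset G_k''$ be the neighborhoods of $\Z_k$ of radii
$\eta/2$, $\eta$ and $2\eta$, and let $B_k=\prod_{a\in\Z_k}M_a$.

We say that $\Z$ is \term{interpolating for $\phi$} if there is a constant
$C$ with this property. Whenever $u_k$ is analytic in $G_k$ and
$\sum\|u_k\|^p_{\phi,G_k}\le1$, there are analytic functions $F$ in $\ID$
and $q_k$ in $G_k$ such that
\begin{equation}\label{eq:interp}
  F=u_k+B_kq_k\ \text{ in }G_k,\qquad
  \|F\|_\phi^p+\sum_k\|q_k\|^p_{\phi,G_k}\le C.
\end{equation}
Theorem~\ref{thm:B} shows that for solvable $\phi$ this does not depend on
the clusters or on $\eta$.

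\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\Psi=\Psi_\Z$. By Lemma~\ref{lem:potential}(b), the function
$|\Psi|e^{-k_\Z}$ is at most $1$, is comparable to $|B_k|$ on $G_k$, and is
bounded below outside $\bigcup G_k'$.

Suppose that $\phi+k_\Z$ is solvable. Let $f$ vanish outside $D(a,1/2)$,
take $h_a$ from \eqref{eq:ha}, and solve $\Lambda s=fe^{-H_a}$ with bounds
in $L^p_{\phi+k_\Z}$. Then $u=se^{H_a}$ solves \eqref{eq:dbar}, and
\[
  \|u\|_\phi\le\|s\|_{\phi+k_\Z}\lesssim\|fe^{-H_a}\|_{\phi+k_\Z}
  \lesssim\|f\|_\phi.
\]
So $\phi$ is solvable, by Theorem~\ref{thm:A}.

Next let the $u_k$ be given. Choose $\chi_k\in C_c^\infty(G_k)$ with
$0\le\chi_k\le1$, $\chi_k=1$ on $G_k'$ and $|\Lambda\chi_k|\lesssim1$. The
function $\sum u_k\Lambda\chi_k/\Psi$ vanishes on each $G_k'$ and has norm
$\lesssim1$ in $L^p_{\phi+k_\Z}$. Let $s$ be a solution for this datum with
$\|s\|_{\phi+k_\Z}\lesssim1$. Then
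\[
  F=\sum_k\chi_ku_k-\Psi s,\qquad
  q_k=\frac{(\chi_k-1)u_k}{B_k}-\frac\Psi{B_k}\,s
\]
are analytic and satisfy \eqref{eq:interp}.

Conversely, suppose that $\phi$ is solvable and $\Z$ is interpolating, and
let $\|f\|_{\phi+k_\Z}=1$. On $G_k''$ the function $k_\Z$ is harmonic up to
a uniformly bounded term, by \eqref{eq:ha}. So we can solve
$\Lambda s_k=f$ in $G_k''$ with
$\|s_k\|_{\phi+k_\Z,G_k''}\lesssim\|f\|_{\phi+k_\Z,G_k''}$. Take cutoff
functions $\tilde\chi_k\in C_c^\infty(G_k'')$, equal to $1$ on $G_k$, with
$|\Lambda\tilde\chi_k|\lesssim1$. Subtracting
$\Lambda\sum\tilde\chi_ks_k$ from $f$, we may assume that $f=0$ on every
$G_k$.

Now solve $\Lambda U=f\Psi$ with $\|U\|_\phi\lesssim1$. The restrictions
$u_k=U|_{G_k}$ are analytic, so there are $F$ and $q_k$ as in
\eqref{eq:interp}. Put $u=(U-F)/\Psi$. In $G_k$ we have $u=-q_kB_k/\Psi$,
which is analytic and satisfies $|u|e^{k_\Z}\lesssim|q_k|$. Elsewhere
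$|u|e^{k_\Z}\lesssim|U-F|$. Thus $\Lambda u=f$ and
$\|u\|_{\phi+k_\Z}\lesssim1$.
\end{proof}

\section{The density conditions}\label{sec:density}

In this section $\phi+\alpha t$ is subharmonic, with Riesz measure $\nu$.
Then $T_\rho\phi(a)+\alpha t(\rho)$ increases with $\rho$, and Jensen's
formula gives
\begin{equation}\label{eq:mass}
  T_\rho\phi(a)-T_{1/2}\phi(a)\ge\nu(D(a,1/2))\log(2\rho)-\alpha t(\rho),
  \qquad\rho>1/2.
\end{equation}

Suppose for the moment that $\nu$ has bounded density. By
Lemma~\ref{lem:potential} we can write $\phi=\phi^*+S_\nu$, where
$\phi^*-k_\nu+\alpha t$ is harmonic. So $\phi\le\phi^*$, the function
$\invlap\phi^*$ is bounded, and on each $D(a,R)$ the function $\phi^*$ is
harmonic up to a term bounded independently of $a$. Green's formula reads
\begin{equation}\label{eq:green}
  T_\rho\phi^*(a)-\phi^*(a)=\frac2\pi\int\invlap\phi^*\,
  \log^+\frac\rho{|M_a|}\,d\lambda.
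\end{equation}
The kernel $(2/\pi)\log^+(\rho/|M_a|)$ has integral $t(\rho)$, so this
expression is $O(t(\rho))$. With Lemma~\ref{lem:potential}(c) we get
\begin{equation}\label{eq:means}
  T_\rho\phi-T_{1/2}\phi=T_\rho\phi^*-\phi^*+O(1),\qquad1/2\le\rho<1.
\end{equation}

For any analytic $g$, subharmonicity of $\log|g|$ and Jensen's inequality
give
\begin{equation}\label{eq:jensen}
  |g(0)|^pe^{pT_\rho\phi(0)}\le\frac1{2\pi}\int_0^{2\pi}
  |ge^\phi|^p(\rho e^{i\vartheta})\,d\vartheta.
\end{equation}
When $\nu$ has bounded density, we integrate this over $r/2<\rho<r$ and use
invariance to obtain
\begin{equation}\label{eq:submean}
  |g(a)|^pe^{p\phi^*(a)}(1-|a|^2)^2\le C_r\|g\|^p_{\phi,D(a,r)}.
\end{equation}

\begin{proposition}\label{prop:density}
For $0<p<\infty$ the following are equivalent.
\begin{itemize}
\item[(1)] $D^+(\phi)<1/p$.
\item[(2)] $\sup_a\int_0^1\exp\bigl(pT_\rho\phi(a)-pT_{1/2}\phi(a)\bigr)\,
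  \rho\,d\rho<\infty$.
\item[(3)] The measure $\nu$ has bounded density, and there are $\eps>0$
  and zero-free analytic functions $g_a$ such that
  $|g_a|e^{\phi^*}\gtrsim1$ in $D(a,1/2)$ and
  $|g_a|e^{\phi^*}\lesssim(1-|M_a|^2)^{\eps-1/p}$ in $\ID$.
\end{itemize}
\end{proposition}

\begin{proof}
If (1) holds, the exponential in (2) is at most $(1-\rho^2)^{\eps-1}$ for
some $\eps>0$ and all $\rho$ near $1$. By monotonicity it is bounded for
the other $\rho$. This gives (2).

Assume (2). By \eqref{eq:mass}, $\nu$ has bounded density. Use
\eqref{eq:means} and the variable $x=t(\rho)$, for which
$2\rho\,d\rho=e^{-x}dx$, to get
\[
  \int_0^\infty\exp\bigl(p(T_\rho\phi^*-\phi^*)-x\bigr)\,dx\le C_0
  \qquad\text{in }\ID.
\]
Put $X=eC_0$. Jensen's inequality on $[0,X]$ gives
\[
  \frac pX\int_0^X(T_\rho\phi^*-\phi^*)\,dx\le\frac X2+\log\frac{C_0}X
  =\frac X2-1.
\]
The kernel $\Gamma(z)=4(\pi X^2)^{-1}\int_0^X\log^+(\rho/|z|)\,dx$ is
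radial and compactly supported, and $\int\Gamma\,d\lambda=1$. Let
$\phi^\sharp(a)=\int\phi^*\cdot(\Gamma\circ M_a)\,d\lambda$. Then
$\phi^\sharp-\phi^*$ is an average of the functions $T_\rho\phi^*-\phi^*$
with $t(\rho)\le X$, so it is bounded. Convolution with a radial kernel
commutes with $\invlap$. Hence $\invlap\phi^\sharp$ is bounded, and by
\eqref{eq:green}
\[
  \invlap\phi^\sharp=\frac2{X^2}\int_0^X(T_\rho\phi^*-\phi^*)\,dx
  \le\frac1p-\eps,\qquad\eps=\frac2{pX}.
\]

The function $(1/p-\eps)t-\phi^\sharp\circ M_a$ is thus subharmonic, with a
Riesz measure $\sigma\le C\lambda$. Write it as $h+S_\sigma+k_\sigma$ with
$h$ harmonic, so that
\[
  h+\phi^\sharp\circ M_a=(1/p-\eps)t-S_\sigma-k_\sigma.
\]
By Lemma~\ref{lem:potential}, $S_\sigma$ is bounded, $k_\sigma\ge0$, and
$k_\sigma$ is bounded on $D(0,1/2)$, all uniformly in $a$. So
$g_a=e^H\circ M_a$ satisfies (3).

If (3) holds, we average $\log|g_a|+\phi^*$ over circles about $a$ and get
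$T_\rho\phi^*-\phi^*\le(1/p-\eps)t(\rho)+C$. By \eqref{eq:means} this gives
(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We show first that (K) holds for every $r$ if and only if $D^+(\phi)<1/p$.
Take $a=0$, and let $h$ be the least harmonic majorant of $\phi+\alpha t$
in $D(0,1/2)$. The function $g=e^{H(0)-H}$ satisfies
\begin{equation}\label{eq:localg}
  g(0)=1,\qquad|g|e^\phi\le e^{h(0)}\lesssim e^{T_{1/2}\phi(0)}
  \ \text{ in }D(0,1/2).
\end{equation}
So $\kappa_{1/2}(0)\lesssim e^{pT_{1/2}\phi(0)}$, while
$\kappa_1(0)\ge2\pi\int_0^1e^{pT_\rho\phi(0)}\rho\,d\rho$ by
\eqref{eq:jensen}. Thus (K) for $r=1/2$ implies (2) of
Proposition~\ref{prop:density}. Conversely, (3) and \eqref{eq:submean} give
$\kappa_1(0)\lesssim e^{p\phi^*(0)}\lesssim\kappa_r(0)$.

We may now assume $D^+(\phi)<1/p$, so that $\nu$ has bounded density. Note
that $d(\phi)=\lim_{r\to0}\sup_a\nu(D(a,r))$ and that
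$T_{1/2}\phi-\phi=-S_\nu+O(1)$.

Suppose $\phi$ is solvable. Take $a=0$ and subtract a harmonic function, so
that $\phi^*$ is bounded on $D(0,7/8)$. Let $f\ge0$ vanish outside
$D(0,1/2)$, with $\|f\|_\phi=1$, and let $u$ be a solution with
$\|u\|_\phi\lesssim1$. It is analytic for $|z|>1/2$, so \eqref{eq:submean}
gives $|u|\lesssim1$ on $|z|=3/4$. Therefore
\[
  2\int fe^t\,dA=\Bigl|\oint_{|z|=3/4}u\,dz\Bigr|\lesssim1.
\]
By duality, $\|e^{-S_\nu}\|_{L^{p'}(D(0,1/2))}\lesssim1$. If $p=1$, this
and upper semicontinuity give $S_\nu(0)\ge-C$, as required. If $p>1$, let
$r<1/2$ and $m=\nu(D(0,r))$. For $|z|<1/2$ we have
$S_\nu(z)\le m\log(|z|+r)+C$, and so
\[
  \int_{|z|<1/2}(|z|+r)^{-p'm}\,dA\le C.
\]
Here $C$ is independent of $r$ and of the base point. Let $r\to0$, choosing
base points so that $m\to d(\phi)$. By Fatou's lemma $|z|^{-p'd(\phi)}$ is
integrable near $0$, which means that $d(\phi)<2/p'$.

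It remains to derive (L) from the second condition. If $p=1$, then $S_\nu$
is bounded. So $\phi$ is locally harmonic up to a bounded term, and the
Cauchy transform gives (L). If $p>1$, choose $r<1/4$ and $m_0<2/p'$ with
$\nu(D(a,2r))\le m_0$ for all $a$. Take $a=0$ and put
\[
  m=\nu(D(0,2r)),\qquad s(z)=\int_{D(0,2r)}\log|z-\zeta|\,d\nu(\zeta).
\]
On $D(0,r)$ the difference $\phi-s$ is harmonic up to a bounded term. It is
therefore enough to bound the Cauchy transform on
$L^p(D(0,r),e^{ps}dA)$. Since $0\le pm\le pm_0<2(p-1)$, the functions
$|z-\zeta|^{pm}$ satisfy Muckenhoupt's $A_p$ condition in the plane,
uniformly in $\zeta$ and $m$. By H\"older's inequality their geometric mean
$e^{ps}$ satisfies it with the same constant. The Hardy--Littlewood maximal
operator is therefore bounded on $L^p(e^{ps}dA)$ \cite{Muc72}, and on
$D(0,r)$ it dominates the Cauchy transform of any function supported there.
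Theorem~\ref{thm:A} finishes the proof.
\end{proof}

Neither (L) nor (K) implies the other. The weight $t/p$ satisfies only (L).
The weight $2\sum_j\max(\log|M_{a_j}|,-j)$, with $a_j=1-2^{-j}$, has
$D^+=0$ but fails the second condition of Theorem~\ref{thm:C}, so it
satisfies only (K).

\begin{corollary}\label{cor:Z}
Let $\Z$ be any sequence with $\sum_{a\in\Z}(1-|a|^2)^2<\infty$, and let
$\phi_0\in C^2(\ID)$ have $|\invlap\phi_0|$ bounded. The following are
equivalent.
\begin{itemize}
\item[(a)] $\phi_0+k_\Z$ is solvable.
\item[(b)] $D^+(\phi_0+k_\Z)<1/p$.
\item[(c)] $D^+(\phi_0)<1/p$, and $\Z$ has bounded density and is
  interpolating for $\phi_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:C} shows that (a) implies (b). If (b) holds, then
$\mu_{k_\Z}$ has bounded density by \eqref{eq:mass}. By the identity in
\eqref{eq:lapk}, so does $\Z$. Hence $\invlap(\phi_0+k_\Z)$ is bounded, the
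second condition of Theorem~\ref{thm:C} is automatic, and (a) follows.
Theorem~\ref{thm:B}, with Theorem~\ref{thm:C} applied to $\phi_0$, gives
the equivalence with (c).
\end{proof}

\begin{remark}\label{rem:usual}
If $\nu$ has bounded density, the bound on the $q_k$ in \eqref{eq:interp}
follows from the bound on $F$. Indeed, normalize $\phi^*$ to be bounded on
$G_k$, and let $U$ be analytic in $G_k$ and vanish on $\Z_k$. Apply
\eqref{eq:submean} on $\partial G_k'$ and the maximum principle in $G_k'$.
As $\phi\le\phi^*$, this gives
$\|U/B_k\|_{\phi,G_k}\lesssim\|U\|_{\phi,G_k}$. So for these weights our
definition is the usual one, and Corollary~\ref{cor:Z} contains the main
theorem of \cite{Lue03}.

For general weights the bound on the $q_k$ cannot be omitted from
Theorem~\ref{thm:B}. Let $p\ge2$, let $\Z$ be separated with
$D^+(k_\Z)\ge1/p$, and let $\phi=-\log|\Psi_\Z|$. Multiplication by
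$\Psi_\Z$ shows that $\phi$ is solvable. Every admissible $u_k$ vanishes on
$\Z_k$, so $F=0$ takes the right values. But $\phi+k_\Z$ is not solvable.
Otherwise division by $\Psi_\Z$ would make $k_\Z$ solvable, because points
are removable for locally square integrable solutions.
\end{remark}

\section{When $p<1$}\label{sec:plt1}

For $p<1$ we measure the data as in \cite[\S5]{Lue03}. Fix $1\le q<\infty$,
let $m_q(f,z)$ be the $L^q$ mean of $f$ over $D(z,1/2)$, and put
$\|f\|_{q,\phi}=\|m_q(fe^\phi)\|_{L^p(dA)}$. This dominates a multiple of
$\|f\|_\phi$, and its $p$th power is subadditive. The invariance described
in section~\ref{sec:background} holds up to absolute constants depending on
$p$ and $q$.

\begin{theorem}
Let $0<p<1$ and let $\Z$ be any sequence with
$\sum_{a\in\Z}(1-|a|^2)^2<\infty$. Equation \eqref{eq:dbar} can always be
solved with $\|u\|_{k_\Z}\le C\|f\|_{q,k_\Z}$ if and only if
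$D^+(k_\Z)<1/p$. In that case one can even have
$\|u\|_{q,k_\Z}\le C\|f\|_{q,k_\Z}$.
\end{theorem}

\begin{proof}
Let $\phi=k_\Z$ and take $a=0$. If the equation can be solved, apply the
construction \eqref{eq:extend} to the function $g$ of \eqref{eq:localg}.
This gives an analytic $G$ with $G(0)=1$ and
$\|G\|_\phi\lesssim e^{T_{1/2}\phi(0)}$. By \eqref{eq:jensen}, condition
(2) of Proposition~\ref{prop:density} holds.

Conversely, let $D^+(k_\Z)<1/p$. As in Corollary~\ref{cor:Z},
$\invlap\phi$ is bounded, and so is $\phi-\phi^*$. For $f$ vanishing
outside $D(0,1/4)$, take $g_0$ from Proposition~\ref{prop:density} and put
\[
  u(z)=\frac{g_0(z)}\pi\int\frac{f(\zeta)e^{t(\zeta)}}
  {g_0(\zeta)(z-\zeta)}\,dA(\zeta).
\]
Young's inequality near the origin, and the bound on $g_0$ elsewhere, give
\[
  m_q(ue^\phi,z)\lesssim(1-|z|^2)^{\eps-1/p}\|fe^\phi\|_{L^q}.
\]
Hence $\|u\|_{q,\phi}\lesssim\|fe^\phi\|_{L^q}\lesssim\|f\|_{q,\phi}$. A
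general $f$ is a sum of disjointly supported pieces $f_j$, each vanishing
outside $D(a_j,1/4)$, with $\{a_j\}$ separated. Then
$\sum\|f_j\|^p_{q,\phi}\lesssim\|f\|^p_{q,\phi}$, and the sum of the
corresponding solutions has the required bound.
\end{proof}

\section{Subharmonic weights without doubling}\label{sec:ortega}

We begin with a known inequality (see \cite{Ber96,BO95}). Let $\Phi$ be
smooth and subharmonic, let $v\in C_c^\infty(\ID)$, and put
$Dv=\partial v+v\,\partial\Phi$. Then
\[
  \partial\dbar(|v|^2e^\Phi)=\bigl(|Dv|^2+|\dbar v|^2
  +|v|^2\partial\dbar\Phi+2\re(\bar v\,D\dbar v)\bigr)e^\Phi.
\]
Multiply by a superharmonic function $\tau\ge0$ and integrate by parts.
Dropping the term with $\partial\dbar\Phi$, we get
\begin{multline}\label{eq:twisted}
  \int\tau|Dv|^2e^\Phi\,dA+\int|v|^2e^\Phi\,d(-\partial\dbar\tau)\\
  \le\int\bigl(\tau|\dbar v|^2+2|\partial\tau||v||\dbar v|\bigr)e^\Phi\,dA.
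\end{multline}
The next lemma is a form of the Ohsawa--Takegoshi theorem, and the proof is
Berndtsson's.

\begin{lemma}\label{lem:OT}
Let $0<\beta<1$ and $m(z)=|z|^{-1}(1-|z|^2)^{\beta-1}$. If $\Phi$ is
subharmonic in $\ID$, there is an analytic $g$ with $g(0)=1$ and
$\int|g|^2e^{-\Phi}m\,dA\le C_\beta e^{-\Phi(0)}$.
\end{lemma}

\begin{proof}
Suppose first that $\Phi$ is smooth. Let $\tau$ be radial and zero on the
unit circle, with $-\partial\dbar\tau=\delta_0+m\,dA$. As $m$ is
integrable, $|\partial\tau|\lesssim1/|z|$ and
$\tau\lesssim\log(1/|z|)\lesssim1/(|z|^2m)$. In \eqref{eq:twisted} use
$2|\partial\tau||v||\dbar v|\le m|v|^2+|\partial\tau|^2|\dbar v|^2/m$. This
gives
\[
  |v(0)|^2e^{\Phi(0)}\le C_\beta\int\frac{|\dbar v|^2e^\Phi}{|z|^2m}\,dA.
\]
By duality there is $U$ with $\dbar U=\pi\delta_0$ and
$\int|zU|^2e^{-\Phi}m\,dA\le C_\beta e^{-\Phi(0)}$. Take $g=zU$.

In general, dilating and mollifying gives smooth subharmonic functions
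$\Phi_j$ which are locally uniformly bounded above, tend to $\Phi$ almost
everywhere, and satisfy $\Phi_j(0)\ge\Phi(0)$. Normal families and Fatou's
lemma complete the proof.
\end{proof}

One consequence is that, for these weights and $p\le2$, a $\dbar$ estimate
is equivalent to an extension estimate from single points.

\begin{corollary}
If $1\le p\le2$ and $\alpha t-\phi$ is subharmonic for some $\alpha$, then
$\phi$ is solvable if and only if \eqref{eq:P} holds.
\end{corollary}

\begin{proof}
Take $a=0$. Lemma~\ref{lem:OT} with $\Phi=2(\alpha t-\phi)$, followed by
H\"older's inequality, gives $\kappa_{1/2}(0)\lesssim e^{p\phi(0)}$. So (K)
implies \eqref{eq:P}. The converse is Corollary~\ref{cor:P}.
\end{proof}

From now on $\phi=t/p-\psi$. Up to a harmonic function, taking $a=0$
replaces $\psi$ by $\psi\circ M_a$. Inequality \eqref{eq:dual} becomes
\begin{equation}\label{eq:dualpsi}
  \|ve^{\psi+t/p'}\|_{p'}\le C\|e^{\psi-t/p}\,\dbar v\|_{p'},
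\end{equation}
and by \eqref{eq:critical} it is false for $\psi=0$.

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(a)} and \textup{(b)}]
Suppose $\inf_a\mu_\psi(D(a,R))=0$ for every $R$. Choose $R_j\to1$ and
$a_j$ with $\mu_\psi(D(a_j,R_j))\to0$. In $D(0,R_j)$ write
$\psi\circ M_{a_j}=h_j+s_j$, where $h_j$ is harmonic and $s_j\le0$ is the
Green potential in $\ID$ of a measure whose mass tends to $0$. Then
$s_j\to0$ in $L^1(\ID)$. If $\phi$ were solvable, we could apply
\eqref{eq:dualpsi} for $\psi\circ M_{a_j}$ to $ve^{-H_j}$ and let
$j\to\infty$. This would give \eqref{eq:dualpsi} for $\psi=0$. So the
condition is necessary for every $p$.

Let $p\ge2$ and $\psi=\log|\Psi_\Z|$, where $\Z$ is a maximal
$1/2$-separated set. The condition in (a) holds. Given $v$, there are
smooth functions $\gamma_j$, equal to $1$ near the points of $\Z$ in the
support of $v$, with $\gamma_j\to0$ in $W^{1,p'}$; this uses $p'\le2$.
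Testing \eqref{eq:dualpsi} with $(1-\gamma_j)v/\Psi_\Z$ would again give
\eqref{eq:dualpsi} for $\psi=0$. This proves (b).

Now let $p<2$ and $\mu_\psi(D(a,R))\ge\delta>0$ for all $a$. We prove
\eqref{eq:P}, taking $a=0$. Let $\{D_j\}$ be a maximal disjoint family of
disks of radius $R$. For a small $\eps\in(0,\delta]$ put
\[
  \nu=\eps\sum_j\frac{\mu_\psi|_{D_j}}{\mu_\psi(D_j)}\le\mu_\psi.
\]
Then $\nu(D(b,4/5))\le C_R\eps$ for all $b$. Every point is within a
bounded distance of some $D_j$, so \eqref{eq:lapk} gives
$\invlap k_\nu\ge\beta=c_R\eps$. Write $\psi=\psi_1+S_\nu$, where $\psi_1$
is subharmonic with Riesz measure $\mu_\psi-\nu+\mu_{k_\nu}$. Then
$\psi_1\ge\psi$, and $\psi_1-\beta t$ is subharmonic.

Let $q=2p/(2-p)$, and fix $\eps$ so small that $3qC_R\eps\le1$ and
$\beta<1$. By Lemma~\ref{lem:potential}(b) and Jensen's inequality,
\[
  \int_{D(b,1/2)}e^{-3qS_\nu}\,d\lambda\lesssim
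  \sup_\zeta\int_{D(b,1/2)}\frac{d\lambda}{|M_\zeta|}\lesssim1.
\]
Put $d\omega=e^t|z|^{-1}dA$, and note that $|z|^{-1}\in L^{3/2}(\ID)$.
H\"older's inequality on each disk of a covering of $\ID$ now gives
$\int e^{-qS_\nu-q\beta t/2}\,d\omega\lesssim1$. Apply Lemma~\ref{lem:OT}
with $\Phi=2(\psi_1-\beta t)$. The resulting $g$ satisfies
\begin{align*}
  \kappa_1(0)\le\int|g|^pe^{-p\psi}d\omega
  &\le\Bigl(\int|g|^2e^{-2\psi_1+\beta t}d\omega\Bigr)^{\frac p2}
      \Bigl(\int e^{-qS_\nu-q\beta t/2}d\omega\Bigr)^{1-\frac p2}\\
  &\lesssim e^{-p\psi_1(0)}\le e^{p\phi(0)}.
\end{align*}
Corollary~\ref{cor:P} finishes the proof of (a).
\end{proof}

For (c) we use two standard facts \cite{HKM}. Subharmonic functions are
quasicontinuous. A quasicontinuous $F\in W^{1,2}(D(0,R))$ satisfies
\begin{equation}\label{eq:cap}
  \Capa\{z\in D(0,R):|F(z)|>1/4\}\le C_R\|F\|^2_{W^{1,2}(D(0,R))}.
\end{equation}

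\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(c)}]
Suppose the capacity condition fails. Let $v\in C_c^\infty(D(0,R))$ and
$\delta>0$, and choose $a$ and $h$ for which the exceptional set has
capacity less than $\delta$. There is a function $0\le\gamma\le1$ with
$\|\gamma\|^2_{W^{1,2}}<\delta$ which equals $1$ near that set and near the
zeros and poles of $h$. As $e^\psi$ is locally bounded, \eqref{eq:dualpsi}
extends to compactly supported $W^{1,2}$ functions. If $\phi$ were
solvable, we could apply it, for $\psi\circ M_a$, to $(1-\gamma)v/h$. The
result is \eqref{eq:dualpsi} for $\psi=0$ and the function $(1-\gamma)v$,
with the constant $e^2C$. Letting $\delta\to0$ contradicts
\eqref{eq:critical}.

Conversely, suppose $\phi$ is not solvable, and fix $R<1$ and $0<\eps<1$.
Since \eqref{eq:dualpsi} fails, there is $v\in C_c^\infty(\ID)$ such that,
with $W=|v|e^\psi$,
\[
  \int W^2e^t\,dA=1,\qquad\int|\dbar v|^2e^{2\psi-t}\,dA\le\eps^2.
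\]
If $\psi$ is smooth, use \eqref{eq:twisted} with $\Phi=2\psi$ and
$\tau=e^{-t}=1-|z|^2$. It gives
$\int|Dv|^2e^{2\psi-t}dA\le\eps^2+2\eps$. Since
$|\nabla W|\le(|Dv|+|\dbar v|)e^\psi$, we conclude that
\[
  \int\bigl(|\nabla W|^2+|\dbar v|^2e^{2\psi}\bigr)e^{-t}\,dA
  \le9\eps\int W^2e^t\,dA.
\]
For general $\psi$, mollify and use weak lower semicontinuity. This shows
that $W\in W^{1,2}$ and that the same inequality holds.

Averaging over $a$ with respect to $\lambda$, we find a disk $D(a,R)$ over
which this inequality holds strictly, with $10\eps$ in place of $9\eps$.
Replace $\psi$, $v$ and $W$ by their compositions with $M_a$, and scale $v$
so that $W^2$ has mean $1$ on $D(0,R)$. With constants depending only on
$R$, we then have
\[
  \int_{D(0,R)}\bigl(|\nabla W|^2+|\dbar v|^2e^{2\psi}\bigr)\,dA
  \lesssim\eps.
\]
By Poincar\'e's inequality, $\|W-1\|^2_{W^{1,2}(D(0,R))}\lesssim\eps$.

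The set $E=\{|z|\le R:W\ge1/2\}$ is compact, because $W$ is upper
semicontinuous. On it $v\ne0$ and $|\dbar v/v|\le2|\dbar v|e^\psi$. So $E$
has a neighborhood $\Omega$, relatively compact in $\{v\ne0\}$, with
$\int_\Omega|\dbar v/v|^2dA\lesssim\eps$. Let $\xi$ be the Cauchy transform
of $1_\Omega\,\dbar v/v$. It is continuous, and
$\|\xi\|^2_{W^{1,2}(\ID)}\lesssim\eps$ because the Beurling transform is
bounded on $L^2$. The function $h_0=e^\xi/v$ is analytic and zero-free in
$\Omega$, and
\[
  \psi-\log|h_0|=\log W-\re\xi\qquad\text{on }E.
\]
By Runge's theorem there is a rational $h$ with
$\bigl|\log|h/h_0|\bigr|<1/4$ on $E$. At any point of $D(0,R)$ where
$|W-1|\le1/4$ and $|\xi|\le1/4$, we get
$\bigl|\psi-\log|h|\bigr|\le\log(4/3)+1/2<1$. By \eqref{eq:cap} the other
points of $D(0,R)$ form a set of capacity at most $C_R\eps$. As $R$ and
$\eps$ were arbitrary, the capacity condition fails.
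\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber96} B.~Berndtsson, \emph{The extension theorem of
Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman}, Ann. Inst.
Fourier \textbf{46} (1996), 1083--1094.

\bibitem{BO95} B.~Berndtsson and J.~Ortega-Cerd\`a, \emph{On interpolation
and sampling in Hilbert spaces of analytic functions}, J. Reine Angew.
Math. \textbf{464} (1995), 109--128.

\bibitem{FS91} J.~E. Forn{\ae}ss and N.~Sibony, \emph{$L^p$ estimates for
$\dbar$ in $\IC$}, Proc. Sympos. Pure Math. \textbf{52}, Part 3 (1991),
129--163.

\bibitem{GLR} A.-K. Gallagher, J.~Lebl and K.~Ramachandran, \emph{The closed
range property for the $\dbar$-operator on planar domains},
arXiv:1901.04390.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear
potential theory of degenerate elliptic equations}, Oxford Univ. Press,
1993.

\bibitem{Kec95} A.~S. Kechris, \emph{Classical descriptive set theory},
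Springer, 1995.

\bibitem{KMS09} V.~Kondratiev, V.~Maz'ya and M.~Shubin, \emph{Gauge
optimization and spectral properties of magnetic Schr\"odinger operators},
Comm. Partial Differential Equations \textbf{34} (2009), 1127--1146.

\bibitem{LSSW} J.~Li, C.-Y. Shen, E.~Sawyer and B.~Wick, \emph{Two-weight T1
theorem for fractional Riesz transforms: one measure supported on a
$C^{1,\mathrm{Dini}}$ curve}, arXiv:2610.16123.

\bibitem{Lue96} D.~H. Luecking, \emph{Zero sequences for Bergman spaces},
Complex Variables Theory Appl. \textbf{30} (1996), 345--362.

\bibitem{Lue03} D.~H. Luecking, \emph{Interpolating sequences for the
Bergman space and the $\dbar$-equation in weighted $L^p$},
arXiv:math/0311360.

\bibitem{Lue04} D.~H. Luecking, \emph{Interpolation without separation in
Bergman spaces} (2004), arXiv:1405.0257.

\bibitem{Lue14} D.~H. Luecking, \emph{Interpolation schemes in weighted
Bergman spaces}, arXiv:1412.0716.

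\bibitem{Muc72} B.~Muckenhoupt, \emph{Weighted norm inequalities for the
Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972),
207--226.

\bibitem{Ort02} J.~Ortega-Cerd\`a, \emph{Multipliers and weighted $\dbar$
estimates}, Rev. Mat. Iberoamericana \textbf{18} (2002), 355--377;
corrected version (2026), arXiv:math/9912139.

\bibitem{RS} G.~Rozenblum and N.~Shirokov, \emph{Infiniteness of zero modes
for the Pauli operator with singular magnetic field},
arXiv:math-ph/0501059.

\bibitem{SS98} A.~P. Schuster and K.~Seip, \emph{A Carleson-type condition
for interpolation in Bergman spaces}, J. Reine Angew. Math. \textbf{497}
(1998), 223--233.

\bibitem{Sei93} K.~Seip, \emph{Beurling type density theorems in the unit
disk}, Invent. Math. \textbf{113} (1993), 21--39.

\end{thebibliography}

\end{document}
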